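\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\clo}{cl}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Bin}{Bin}

\title{Matroids with no good reduction\\ to strongly base orderable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharoni and Berger conjectured that if a set can be partitioned into $k$ independent sets in each of two matroids, then it can be partitioned into $k+1$ common independent sets. B\'erczi, Schwarcz and Yamaguchi suggested attacking this problem by reduction, that is, by replacing each matroid with a simpler one that has fewer independent sets. They conjectured that every $k$-colorable matroid has a $(k+1)$-colorable strongly base orderable reduction, which would imply the Aharoni--Berger conjecture. We show that their conjecture fails for every $k\geq 2$, and that $k+1$ cannot be replaced by any function of $k$: there are $2$-colorable binary matroids on $n$ elements all of whose strongly base orderable reductions have coloring number greater than $n^{1/20}$. The same bound follows for reductions to partition matroids and to gammoids. The earlier counterexamples concerned only partition matroids, and exhibited a loss of a logarithmic factor.

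The examples come from Reed--Muller codes, and the proof rests on an inequality for pairwise independent random subsets of a strongly base orderable matroid. The obstruction persists for intersections of polynomially many such matroids. It also persists, for any fixed coloring number of the new matroid, if its independent sets only have to be $(k-1)$-colorable in the original one. For the much wider class of matroids with no $M(K_4)$ restriction, we prove that reducing a $k$-colorable matroid requires (A) exactly $2k-1$ colors for the complete graph $K_{2k}$, and (B) $\Omega(k\log k)$ colors for binary projective geometries. The Aharoni--Berger conjecture itself is not decided here.

\medskip
\noindent\textbf{Keywords:} Coloring number, Matroid intersection, Reed--Muller codes, Strongly base orderable matroids, Weak maps
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of K\H{o}nig \cite{konig}, the edges of a bipartite graph of maximum degree $k$ can be split into $k$ matchings. Galvin \cite{galvin} proved that $k$ colors suffice even if every edge has to choose from its own list of $k$ colors. Both results can be read as statements about a pair of partition matroids, and it is a long-standing question how much of them is true for an arbitrary pair.

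The \textbf{coloring number} $\chi(M)$ of a loopless\footnote{All matroids in the paper are finite and loopless. A matroid with a loop has no coloring, so our lower bounds hold for it trivially.} matroid $M=(S,\cI)$ is the least number of independent sets covering $S$, and $M$ is \textbf{$k$-colorable} if $\chi(M)\leq k$. For two matroids on $S$, we write $\chi(M_1,M_2)$ for the least number of common independent sets covering $S$. This number can exceed $\max\{\chi(M_1),\chi(M_2)\}$. An example is the graphic matroid $M(K_4)$ together with the partition of its edges into three perfect matchings. Aharoni and Berger \cite{ab} conjectured that the excess is never more than one.

\begin{conj}[Aharoni and Berger]\label{conj:ab}
Any two matroids $M_1$ and $M_2$ on the same ground set satisfy $\chi(M_1,M_2)\leq\max\{\chi(M_1),\chi(M_2)\}+1$.
\end{conj}

A matroid is \textbf{strongly base orderable} if any two bases $P,Q$ admit a bijection $\gamma\colon P\to Q$ such that $(P-X)\cup\gamma(X)$ is a basis for all $X\subseteq P$. This class contains all gammoids, and hence all partition matroids. Davies and McDiarmid \cite{dm} extended K\H{o}nig's theorem to it.

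\begin{thm}[Davies and McDiarmid]\label{thm:dm}
If $M_1$ and $M_2$ are strongly base orderable matroids on the same ground set, then $\chi(M_1,M_2)=\max\{\chi(M_1),\chi(M_2)\}$.
\end{thm}

A matroid $N$ on the ground set of $M$ is a \textbf{reduction} of $M$, in notation $N\preceq M$, if all independent sets of $N$ are independent in $M$. A coloring of two reductions is also a coloring of the original pair. B\'erczi, Schwarcz and Yamaguchi \cite{bsy} therefore asked whether every matroid has a well-structured reduction with nearly the same coloring number, and they made two conjectures. Throughout, a \textbf{partition matroid} allows at most one element from each class.

\begin{conj}[B\'erczi, Schwarcz and Yamaguchi]\label{conj:part}
If $M$ is $k$-colorable, then some $2k$-colorable partition matroid is a reduction of $M$.
\end{conj}

\begin{conj}[B\'erczi, Schwarcz and Yamaguchi]\label{conj:sbo}
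If $M$ is $k$-colorable, then some $(k+1)$-colorable strongly base orderable matroid is a reduction of $M$.
\end{conj}

By Theorem~\ref{thm:dm}, Conjecture~\ref{conj:sbo} implies Conjecture~\ref{conj:ab}. More generally, Conjecture~\ref{conj:sbo} with $f(k)$ in place of $k+1$ would give $\chi(M_1,M_2)\leq f(k)$ for all pairs of $k$-colorable matroids.

\paragraph{Previous work}
Conjecture~\ref{conj:part} was verified in \cite{bsy} for graphic matroids, paving matroids and gammoids. For graphic matroids the optimal bound is $2k-1$. The same paper shows that $M(K_4)$ has no $2$-colorable strongly base orderable reduction, so $k+1$ cannot be lowered to $k$ in Conjecture~\ref{conj:sbo}. Its authors remark that they do not expect that conjecture to be true in general, but we are not aware of a published counterexample.

Conjecture~\ref{conj:part} was refuted by Abdolazimi, Karlin, Klein and Oveis Gharan \cite{akko} and by Leichter, Moseley and Pruhs \cite{lmp}. Both papers use binary projective geometries, which lose a factor of order $\log k$. Hence they do not exclude a bound such as $O(k\log k)$, even for partition matroids. The second paper also treats a relaxation due to Im, Moseley and Pruhs \cite{imp}, in which the independent sets of the partition matroid only have to be $b$-colorable in $M$. It shows that no constant $b$ is enough if the classes are to have size $O(k)$.

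The known general bounds on $\chi(M_1,M_2)$ do not go through reductions. Aharoni and Berger \cite{ab} obtained $2k$ for $k$-colorable matroids. Berger and Guo \cite{bg} obtained $\chi(M_1)+\chi(M_2)$, also for list coloring, although the list coloring number can be larger than $\chi(M_1,M_2)$ by an example of Garami \cite{garami}. Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{ampsz} obtained $(1+\varepsilon)k$ when $k$ is at least a constant times $\varepsilon^{-5}\log|S|$.

\paragraph{Our results}
We show that no version of Conjecture~\ref{conj:sbo} is true, whatever function of $k$ is allowed. These are results about the reduction method. They fall short of deciding Conjecture~\ref{conj:ab}, and they give no new bound on $\chi(M_1,M_2)$.

The first two theorems use only that a strongly base orderable matroid has no restriction isomorphic to $M(K_4)$. We call a matroid with this property \textbf{$K_4$-free}. In view of the example above, a restriction-closed class that contains the partition matroids and satisfies the conclusion of Theorem~\ref{thm:dm} must consist of $K_4$-free matroids. So these two theorems apply to every such class.

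\begin{restatable}{thm}{thmgraphic}\label{thm:graphic}
For $n\geq 2$, every $K_4$-free reduction $N$ of $M(K_n)$ satisfies $\chi(N)\geq n-1$.
\end{restatable}

Since $M(K_{2k})$ is $k$-colorable, Conjecture~\ref{conj:sbo} fails for every $k\geq 3$, already for graphic matroids. The bound is tight, because it is attained by the partition matroid constructed in \cite{bsy}. For binary matroids, no linear bound is possible.

\begin{restatable}{thm}{thmprojective}\label{thm:projective}
Let $M$ be the binary projective geometry of rank $d\geq 3$. Then $\chi(M)=\lceil(2^d-1)/d\rceil$, while every $K_4$-free reduction $N$ of $M$ satisfies $\chi(N)\geq(2^d-6)/17$.
\end{restatable}

Our main result is that the loss cannot be bounded in terms of $k$ at all. It is polynomial in the size of the ground set, even for matroids that are almost free.

\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $0<\varepsilon\leq 1$. For every sufficiently large $m$, there is a $2$-colorable binary matroid $M$ on $n=2^m$ elements such that
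\begin{enumerate}[(i)]
\item $|X|\leq(1+\varepsilon)\,r_M(X)$ for every set $X$ of elements, and
\item every strongly base orderable reduction $N$ of $M$ satisfies $\chi(N)>n^{1/20}$.
\end{enumerate}
\end{restatable}

In particular, Conjecture~\ref{conj:sbo} fails for $k=2$ as well, and $2k$ cannot be replaced by any function of $k$ in Conjecture~\ref{conj:part}. The matroid $M$ is explicit: its elements are the points of $\F_2^m$, represented by the values of the monomials of degree at most about $m/2$.

The proof also rules out two natural ways of weakening the notion of reduction. The first is to use several matroids at once.

\begin{restatable}{thm}{thmseveral}\label{thm:several}
The matroid $M$ in Theorem~\ref{thm:main} can be chosen to have the following additional property. If $N_1,\dots,N_t$ are strongly base orderable matroids on its ground set with $t\leq n^{1/200}$ and $\chi(N_i)\leq n^{1/20}$ for all $i$, then some common independent set of $N_1,\dots,N_t$ is dependent in $M$.
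\end{restatable}

The second is the relaxation of \cite{imp}. For a $k$-colorable matroid the choice $b=k$ is trivially possible, and we show that nothing better can be guaranteed.

\begin{restatable}{thm}{thmrelaxed}\label{thm:relaxed}
For all integers $k\geq 2$ and $C\geq 1$, there is a binary matroid $M$ with $\chi(M)=k$ such that every $C$-colorable strongly base orderable matroid on its ground set has an independent set $X$ with $\chi(M|_X)=k$.
\end{restatable}

\paragraph{Organization}
Section~\ref{sec:prelim} collects notation and standard facts. Theorems~\ref{thm:graphic} and~\ref{thm:projective} are proved in Section~\ref{sec:easy}. Section~\ref{sec:rm}, which is independent of Section~\ref{sec:easy}, contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:relaxed} we derive Theorems~\ref{thm:several} and~\ref{thm:relaxed} and list some open problems.

\section{Preliminaries}\label{sec:prelim}

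We write $r_M$ for the rank function of a matroid $M=(S,\cI)$ and $M|_X$ for its \textbf{restriction} to $X\subseteq S$. The \textbf{closure} $\clo(X)$ consists of the elements whose addition to $X$ does not increase the rank, and $X$ is a \textbf{flat} if $X=\clo(X)$. Flats of rank one and two are called \textbf{points} and \textbf{lines}, respectively. Two elements are \textbf{parallel} if they lie in the same point, and a matroid is \textbf{simple} if no two distinct elements are parallel. If $N\preceq M$, then $r_N(X)\leq r_M(X)$ for every $X$.

A set is \textbf{$c$-colorable} in $M$ if it is the union of $c$ independent sets. We use the following two forms of the matroid partition theorem \cite{edmonds,ef}.

\begin{thm}[Edmonds; Edmonds and Fulkerson]\label{thm:union}
Let $M=(S,\cI)$ be a matroid and $c$ a positive integer.
\begin{enumerate}[(i)]
\item $M$ is $c$-colorable if and only if $|X|\leq c\cdot r_M(X)$ for every $X\subseteq S$.
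\item The $c$-colorable subsets of $S$ are the independent sets of a matroid.
\end{enumerate}
\end{thm}

For symmetric matroids, the condition in (i) has to be checked only for $X=S$.

\begin{lem}\label{lem:transitive}
Suppose that the automorphism group of $M$ acts transitively on $S$. Then every $X\subseteq S$ satisfies $|X|\leq r_M(X)\cdot|S|/r_M(S)$. In particular, $\chi(M)=\lceil|S|/r_M(S)\rceil$.
\end{lem}
\begin{proof}
Let $B$ be the image of a fixed basis under a uniformly random automorphism. Each element lies in $B$ with probability $r_M(S)/|S|$, and $|X\cap B|\leq r_M(X)$ always holds. Taking expectations gives the inequality, and Theorem~\ref{thm:union}(i) gives the formula.
\end{proof}

Strongly base orderable matroids are closed under taking minors, they include the gammoids, and $M(K_4)$ is not one of them; see \cite[Section 42.6c]{schrijver}. In particular, they are $K_4$-free.

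Logarithms are to base $2$. We denote by $\Bin(d)$ the number of heads in $d$ fair coin tosses, and by $H(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$ the binary entropy function. For $0\leq\alpha\leq 1/2$ and $0\leq j\leq d$, we have the standard estimates
\begin{equation}\label{eq:binom}
\Pr[\Bin(d)\leq\alpha d]\leq 2^{-(1-H(\alpha))d}
\qquad\text{and}\qquad
\Pr[\Bin(d)=j]\geq\frac{2^{-(1-H(j/d))d}}{d+1}.
\end{equation}
Moreover, $\Pr[\Bin(d)=j]=O(1/\sqrt{d})$ uniformly in $j$.

\section{Graphic matroids and projective geometries}\label{sec:easy}

We begin with two families in which triangles alone force a large coloring number. If $\{e,f,g\}$ is a circuit of $M$ and $N\preceq M$, then $\{e,f,g\}$ is dependent in $N$. This gives the following rule, which we use repeatedly.
\begin{itemize}
\item[(T)] If a flat of $N$ contains $e$ and $f$, then either it contains $g$, or $e$ and $f$ are parallel in $N$.
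\end{itemize}

\begin{lem}\label{lem:k4}
Let $N$ be a simple matroid of rank $3$ on the edges of $K_4$ in which all four triangles are dependent. Then $N=M(K_4)$.
\end{lem}
\begin{proof}
It suffices to show that no other triple is dependent. Suppose that a triple $X$ that is not a triangle lies in a line $L$. Two edges of $X$ are adjacent, so by (T) the line $L$ contains the triangle $abc$ that they determine. The third edge of $X$ is incident to the fourth vertex $x$, say it is $xa$. Applying (T) to the triangles $xab$ and $xac$, we get $xb,xc\in L$. Thus $N$ has rank $2$, a contradiction.
\end{proof}

\subsection{Graphic matroids}

When $N$ is a partition matroid, Theorem~\ref{thm:graphic} follows from the theory of edge colorings without rainbow triangles, as observed in \cite{bsy}. The next lemma is a matroidal analogue of Gallai's decomposition theorem \cite{gallai} for such colorings.

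Let $N$ be a reduction of the graphic matroid of the complete graph on $V$. Closures, flats and parallel elements always refer to $N$. An edge \textbf{crosses} a partition of $V$ if its ends lie in different parts. For $j\in\{1,2\}$, a \textbf{$j$-partition} is a partition of $V$ into $j+1$ non-empty parts whose crossing edges have rank at most $j$ in $N$.

\begin{lem}\label{lem:gallai}
If $|V|\geq 2$ and $N$ is $K_4$-free, then $V$ has a $1$-partition or a $2$-partition.
\end{lem}
\begin{proof}
We use induction on $|V|$, the case $|V|=2$ being trivial. Fix $x\in V$ and let $V'=V-x$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1.} $V'$ has a $1$-partition $\{P,Q\}$.

Let $p$ be the point containing the edges between $P$ and $Q$. If all edges from $x$ to $P$ lie in $p$, then $\{P,Q+x\}$ is a $1$-partition, and symmetrically for $Q$. Otherwise there are $a\in P$ and $b\in Q$ with $xa,xb\notin p$. Let $L=\clo(p+xa)$. For $w\in Q$, the edges $aw$ and $xa$ lie in $L$ and are not parallel, so $xw\in L$ by (T). In particular $xb\in L$. The same argument with $b$ in place of $a$ gives $xw\in L$ for $w\in P$. Hence $\{P,Q,\{x\}\}$ is a $2$-partition.

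\medskip
\noindent\textbf{Case 2.} $V'$ has no $1$-partition.

By induction, $V'$ has a $2$-partition, and its crossing edges span a line $L$. Consider the graph on $V'$ formed by the edges outside $L$, and call the vertex sets of its connected components \textbf{blocks}. There are at least three blocks, and every edge between different blocks lies in $L$. If $uu'\notin L$ is an edge inside a block and $w$ lies in another block, then $wu$ and $wu'$ are parallel by (T). It follows that all edges between two given blocks are parallel.

Let $Z=\{u\in V':\ xu\notin L\}$. If two blocks are disjoint from $Z$, then these two blocks and the rest of $V$ form a $2$-partition. So we may assume that at most one block is disjoint from $Z$.

\begin{cl}\label{cl:allz}
$Z=V'$.
\end{cl}
\begin{proof}
Otherwise we can choose $v\in V'-Z$ so that every block not containing $v$ meets $Z$. If $u\in Z$ lies in such a block, then $uv,xv\in L$ and $xu\notin L$, so $uv$ is parallel to $xv$ by (T). Hence all edges of $V'$ that leave the block of $v$ are parallel to $xv$. This gives a $1$-partition of $V'$, a contradiction.
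\end{proof}

If all edges at $x$ are parallel, then $\{\{x\},V'\}$ is a $1$-partition. Suppose that they are not. The edges between different blocks form a connected graph on $V'$, so there are vertices $a$ and $b$ in different blocks such that $xa$ and $xb$ are not parallel. The line $L'=\clo\{xa,xb\}$ contains $ab$ by (T), and it differs from $L$ by Claim~\ref{cl:allz}. Hence $p=L\cap L'$ is the point containing $ab$.

\begin{cl}\label{cl:line}
Every edge at $x$ lies in $L'$.
\end{cl}
\begin{proof}
Let $w\in V'$. If $w$ lies in the block of $a$, then $wb\in p$. The edges $wb$ and $xb$ lie in $L'$, and they are not parallel because $xb\notin L$. So $xw\in L'$ by (T). The block of $b$ is handled symmetrically.

Suppose that $w$ lies in a third block and $xw\notin L'$. Then $\{xa,xb,xw\}$ is independent, and by (T) the edges $ab$, $aw$ and $bw$ lie on the three lines spanned by its pairs. These three edges belong to $L$, so none of them is parallel to an edge at $x$. Two of the three lines meet only in the point of an edge at $x$, so the three edges are also pairwise non-parallel. The six edges on $\{x,a,b,w\}$ thus form a simple matroid of rank $3$. By Lemma~\ref{lem:k4}, this contradicts $K_4$-freeness.
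\end{proof}

Let $G$ be the graph on $V'$ consisting of the edges that join different blocks and do not lie in $p$. Between two blocks, $G$ contains either all edges or none. Since $V'$ has no $1$-partition, the graph obtained from $G$ by identifying each block to a vertex is connected, and therefore $G$ is connected. An edge $uw$ of $G$ lies in $L-p$, and hence not in $L'$. By Claim~\ref{cl:line} and (T), the edges $xu$ and $xw$ are parallel. Following a path of $G$ from $a$ to $b$, we find that $xa$ and $xb$ are parallel, a contradiction.
\end{proof}

\thmgraphic*
\begin{proof}
Apply Lemma~\ref{lem:gallai}. A partition of $n$ vertices into two non-empty parts is crossed by at least $n-1$ edges, so a $1$-partition gives $\chi(N)\geq n-1$. A partition into three non-empty parts is crossed by at least $2n-3$ edges, so a $2$-partition gives $\chi(N)\geq\lceil(2n-3)/2\rceil=n-1$.
\end{proof}

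\subsection{Projective geometries}

The \textbf{binary projective geometry} of rank $d$ is the linear matroid on the non-zero vectors of $\F_2^d$. It is the example used for partition matroids in \cite{akko,lmp}. The proof below adapts the counting of triangles and parallel pairs that works there to copies of $M(K_4)$.

\thmprojective*
\begin{proof}
The value of $\chi(M)$ follows from Lemma~\ref{lem:transitive}. Let $C=\chi(N)$. Then the points of $N$ have at most $C$ elements and its lines have at most $2C$ elements. Choose $x,y,z\in\F_2^d$ uniformly and independently, and consider the six vectors
\[x,\quad y,\quad z,\quad x+y,\quad x+z,\quad y+z.\]
Any two of them are uniform and independent. The probability that one of them is zero is at most $6/2^d$. The probability that all are non-zero and two of them are equal or parallel in $N$ is at most $15C/2^d$. The probability that all are non-zero and $z\in\clo\{x,y\}$ in $N$ is at most $2C/2^d$.

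If $6+17C<2^d$, then for some choice none of these events occurs. View the six vectors as the edges of the complete graph on $\{0,x,y,z\}$. Every triangle has sum zero, so it is dependent in $N$. By (T), the six vectors form a simple restriction of $N$ of rank $3$. This restriction is $M(K_4)$ by Lemma~\ref{lem:k4}, a contradiction.
\end{proof}

\section{Reed--Muller matroids}\label{sec:rm}

This section is devoted to Theorem~\ref{thm:main}. For $0\leq s\leq m$, the \textbf{Reed--Muller matroid} $R(s,m)$ is the binary matroid on $S=\F_2^m$ in which $x$ is represented by the vector
\[\Big(\prod_{i\in T}x_i\ :\ T\subseteq\{1,\dots,m\},\ |T|\leq s\Big).\]
These vectors are the columns of the usual generator matrix of the Reed--Muller code; see \cite[Chapter 13]{ms}. The coordinate $T=\emptyset$ shows that there are no loops. By a \textbf{subspace} we always mean an affine subspace of $\F_2^m$.

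The proof compares two rates of decay. We pass from $S$ to a random hyperplane, then to a random hyperplane of that, and so on. In $R(s,m)$ with $s$ close to $m/2$, the resulting subspace is slow to become independent. In a strongly base orderable matroid, each step merges the color classes in pairs, apart from an error that can be controlled. If there are few classes to start with, then the subspace becomes almost independent much faster, and the matroid cannot be a reduction of $R(s,m)$.

We first record the standard properties of $R(s,m)$.

\begin{lem}\label{lem:rm}
The automorphism group of $M=R(s,m)$ acts transitively on $S$. Every subspace $W$ of dimension $d$ satisfies $r_M(W)=|W|\cdot\Pr[\Bin(d)\leq s]$.
\end{lem}
\begin{proof}
The rank of $X\subseteq S$ is the dimension of the space of functions $X\to\F_2$ given by polynomials of degree at most $s$. An invertible affine change of variables maps this family of polynomials onto itself, so it is an automorphism of $M$. This proves transitivity, and it allows us to assume that $W=\{x:\ x_{d+1}=\dots=x_m=0\}$. The multilinear monomials in $x_1,\dots,x_d$ are linearly independent as functions on $W$. Hence $r_M(W)=\sum_{i\leq s}\binom{d}{i}$.
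\end{proof}

Strong base orderability enters only through the next lemma. It is a known consequence of the definition (see \cite{bs} and \cite{garami}), but we need to keep track of the number of pairs.

\begin{lem}\label{lem:pairs}
Let $A$ and $B$ be disjoint independent sets of a strongly base orderable matroid $N$. Then there is a family of at most $|B|$ two-element subsets of $A\cup B$ such that every subset of $A\cup B$ containing none of them is independent.
\end{lem}
\begin{proof}
Extend $A$ to a basis $P$, and extend $B$ to a basis $Q\subseteq B\cup P$. Then $|P-Q|=|Q-P|\leq|B|$. Let $\gamma\colon P\to Q$ be a bijection as in the definition. If $\gamma(y)\in P$, then $\gamma(y)=y$, as otherwise $(P-y)\cup\{\gamma(y)\}$ would be too small to be a basis. So $\gamma$ fixes $P\cap Q$ and maps $P-Q$ onto $Q-P$.

Take those pairs $\{y,\gamma(y)\}$ with $y\in P-Q$ that lie in $A\cup B$. Suppose that $Y\subseteq A\cup B$ contains none of them, and let $X=\gamma^{-1}(Y-P)$. Then $X$ is disjoint from $Y$, so $Y$ is contained in the basis $(P-X)\cup\gamma(X)$.
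\end{proof}

For a matroid $N$, a set $U$ and a positive integer $c$, the \textbf{$c$-deficiency} $\df_c(U)$ is the least number of elements whose removal from $U$ leaves a $c$-colorable set of $N$. Thus $\df_1(U)=|U|-r_N(U)$, and $\df_c(U)=0$ for $c\geq\chi(N)$.

The following inequality is the key step. Pairwise independent random sets have been used before to separate binary matroids from partition matroids, by Dughmi, Kalayci and Patel \cite{dkp}. What matters here is that the error term is bounded by a deficiency, and not by the size of $U$. This allows us to iterate the inequality a linear number of times.

\begin{lem}\label{lem:halving}
Let $N$ be a strongly base orderable matroid and $U$ a subset of its ground set. Let $W$ be a random subset of $U$ with $\Pr[x\in W]\leq 1/2$ for all $x\in U$ and $\Pr[x,y\in W]\leq 1/4$ for all distinct $x,y\in U$. Then, for every positive integer $c$,
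\[\E[\df_c(W)]\leq\frac{\df_c(U)+\df_{2c}(U)}{4}.\]
\end{lem}
\begin{proof}
Write a largest $2c$-colorable subset of $U$ as $A'\cup B'$, where $A'$ and $B'$ are $c$-colorable. Extend $A'$ to an inclusionwise maximal $c$-colorable set $A\subseteq U$, and let $B=B'-A$. By Theorem~\ref{thm:union}(ii), $|A|=|U|-\df_c(U)$. The set $A\cup B$ is $2c$-colorable and contains $A'\cup B'$, so $|A\cup B|=|U|-\df_{2c}(U)$. Hence
\[|B|=\df_c(U)-\df_{2c}(U).\]

Partition $A$ into independent sets $A_1,\dots,A_c$ and $B$ into independent sets $B_1,\dots,B_c$, some of which may be empty. Apply Lemma~\ref{lem:pairs} to $A_i$ and $B_i$ for each $i$. This gives at most $|B|$ pairs in total.

Remove from $W$ all elements outside $A\cup B$, and also one element of each pair contained in $W$. What remains meets each $A_i\cup B_i$ in an independent set, so it is $c$-colorable. Therefore
\[\E[\df_c(W)]\leq\frac{|U-(A\cup B)|}{2}+\frac{|B|}{4}=\frac{\df_{2c}(U)}{2}+\frac{\df_c(U)-\df_{2c}(U)}{4},\]
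which is the required bound.
\end{proof}

Define a random chain of subspaces $S=W_0\supset W_1\supset\dots\supset W_m$ by letting $W_{i+1}$ be a uniformly random affine hyperplane of $W_i$. Then $|W_i|=2^{m-i}$. Note that the distribution of the chain does not depend on any matroid.

\begin{lem}\label{lem:chain}
Let $N$ be a strongly base orderable matroid on $S=\F_2^m$, and let $0\leq\ell\leq m$. Then
\[\frac{\E[\df_1(W_\ell)]}{2^{m-\ell}}\ \leq\ \frac{1}{2^{\ell}}\sum_{j=0}^{\ell}\binom{\ell}{j}\frac{\df_{2^j}(S)}{2^m}\ \leq\ \Pr[\Bin(\ell)<\log\chi(N)].\]
\end{lem}
\begin{proof}
A uniformly random hyperplane of a subspace of dimension $d\geq 1$ contains a given element with probability $1/2$. It contains two given distinct elements with probability
\[\frac12\cdot\frac{2^{d-1}-1}{2^d-1}\leq\frac14.\]
So Lemma~\ref{lem:halving} applies to $W_{i+1}$ conditionally on $W_i$. With the notation $\delta(i,j)=\E[\df_{2^j}(W_i)]/2^{m-i}$, it gives
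\[\delta(i+1,j)\leq\frac{\delta(i,j)+\delta(i,j+1)}{2}\qquad\text{for $0\leq i<m$ and $j\geq 0$}.\]
By induction, $\delta(\ell,0)\leq 2^{-\ell}\sum_{j}\binom{\ell}{j}\delta(0,j)$, which is the first inequality. The second holds because $\delta(0,j)\leq 1$ for every $j$, and $\delta(0,j)=0$ whenever $2^j\geq\chi(N)$.
\end{proof}

We can now prove the main theorem.

\thmmain*
\begin{proof}
Let $s=\lfloor m/2+m^{2/3}\rfloor$ and $M=R(s,m)$. By Lemma~\ref{lem:rm} and Chebyshev's inequality, $r_M(S)/n=\Pr[\Bin(m)\leq s]$ tends to $1$. Hence Lemma~\ref{lem:transitive} gives (i) for large $m$. In particular, $M$ is $2$-colorable.

Set $\ell=\lfloor m/4\rfloor$ and $W=W_\ell$. The two rates of decay are given by the following claims, both of which hold for all sufficiently large $m$.

\begin{cl}\label{cl:slow}
Every outcome of $W$ satisfies $|W|-r_M(W)\geq n^{-0.062}\,|W|$.
\end{cl}
\begin{proof}
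By Lemma~\ref{lem:rm}, $1-r_M(W)/|W|\geq\Pr[\Bin(m-\ell)=s+1]$. The ratio $(s+1)/(m-\ell)$ tends to $2/3$. So by \eqref{eq:binom}, this probability is at least $2^{-(\beta+o(1))m}$, where
\[\beta=\tfrac34\big(1-H(2/3)\big)=0.0612\ldots\qedhere\]
\end{proof}

\begin{cl}\label{cl:fast}
Every strongly base orderable matroid $N$ on $S$ with $\chi(N)\leq n^{1/20}$ satisfies $\E[|W|-r_N(W)]\leq n^{-0.069}\,|W|$.
\end{cl}
\begin{proof}
By Lemma~\ref{lem:chain}, the expectation is at most $|W|\cdot\Pr[\Bin(\ell)<m/20]$. The ratio $m/(20\ell)$ tends to $1/5$. So by \eqref{eq:binom}, this probability is at most $2^{-(\beta'+o(1))m}$, where
\[\beta'=\tfrac14\big(1-H(1/5)\big)=0.0695\ldots\qedhere\]
\end{proof}

If $N\preceq M$, then $|W|-r_N(W)\geq|W|-r_M(W)$ for every outcome of $W$. By the two claims, this is impossible when $N$ is strongly base orderable and $\chi(N)\leq n^{1/20}$. This proves (ii).
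\end{proof}

\begin{rem}
An explicit counterexample to Conjecture~\ref{conj:sbo} for $k=2$ is $M=R(8,17)$. Its rank is $2^{16}$, so it is the union of two disjoint bases by Lemma~\ref{lem:transitive}. Suppose that $N\preceq M$ is strongly base orderable and $3$-colorable. Deleting the smallest color classes shows that $\df_1(S)\leq 2|S|/3$ and $\df_2(S)\leq|S|/3$. Then Lemma~\ref{lem:chain} with $\ell=3$ gives
\[\frac{\E[\df_1(W_3)]}{|W_3|}\leq\frac18\Big(\frac23+3\cdot\frac13\Big)=\frac{5}{24}<0.209.\]
On the other hand, Lemma~\ref{lem:rm} shows that the left-hand side is at least $\Pr[\Bin(14)\geq 9]=3473/16384>0.211$.
\end{rem}

\section{Relaxed reductions}\label{sec:relaxed}

Lemma~\ref{lem:chain} makes no assumption relating $N$ to the Reed--Muller matroid, and the random subspace in it is the same for all $N$. Both extensions of the main theorem follow from these two observations.

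\thmseveral*
\begin{proof}
Let $M$ and $W$ be as in the proof of Theorem~\ref{thm:main}. By Claim~\ref{cl:fast},
\[\E\Big[\sum_{i=1}^t\big(|W|-r_{N_i}(W)\big)\Big]\leq n^{0.005-0.069}\,|W|<n^{-0.062}\,|W|.\]
By Claim~\ref{cl:slow}, some outcome of $W$ therefore satisfies
\[\sum_{i=1}^t\big(|W|-r_{N_i}(W)\big)<|W|-r_M(W).\]
For each $i$, choose a basis $X_i$ of $N_i|_W$. The set $X=X_1\cap\dots\cap X_t$ is independent in every $N_i$. It is a subset of $W$ with more than $r_M(W)$ elements, so it is dependent in $M$.
\end{proof}

For the second extension we take a subspace of constant codimension. Its density in the Reed--Muller matroid is then asymptotically the same as that of the whole ground set.

\thmrelaxed*
\begin{proof}
Let $\alpha=1/(k-\frac12)$. Fix $\ell$ so large that $\eta=\Pr[\Bin(\ell)<\log C]$ satisfies
\begin{equation}\label{eq:eta}
(1-\eta)/\alpha>k-1.
\end{equation}
For $m\geq\ell$, let $s$ be the least integer with $\Pr[\Bin(m)\leq s]\geq\alpha$, and let $M=R(s,m)$. Each value of $\Bin(m)$ has probability $O(1/\sqrt m)$. Hence, as $m\to\infty$,
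\[\Pr[\Bin(m)\leq s]=\alpha+o(1)\qquad\text{and}\qquad\Pr[\Bin(m-\ell)\leq s]\leq\Pr[\Bin(m)\leq s+\ell]=\alpha+o(1).\]
By Lemmas~\ref{lem:transitive} and~\ref{lem:rm}, the first estimate gives $\chi(M)=k$ for large $m$. The second gives $r_M(W)\leq(\alpha+o(1))|W|$ for every subspace $W$ of codimension $\ell$.

Let $N$ be a $C$-colorable strongly base orderable matroid on $S$. By Lemma~\ref{lem:chain}, some such subspace $W$ contains an independent set $X$ of $N$ with $|X|\geq(1-\eta)|W|$. By \eqref{eq:eta}, we have
\[|X|>(k-1)\,r_M(W)\geq(k-1)\,r_M(X)\]
once $m$ is large enough in terms of $k$ and $C$. Thus $X$ is not $(k-1)$-colorable in $M$, and so $\chi(M|_X)=k$.
\end{proof}

We close with three questions.

First, the proof of Theorem~\ref{thm:main} uses the simultaneous exchanges of Lemma~\ref{lem:pairs}. For reductions that merely have no $M(K_4)$ minor, we only know the bound $\Omega(k\log k)$ of Theorem~\ref{thm:projective}. Is the coloring number of the best such reduction bounded by a function of $k$?

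Second, our examples depend on the abundance of subspaces over $\F_2$. Does every $k$-colorable matroid representable over the reals have a strongly base orderable reduction whose coloring number is bounded in terms of $k$?

Finally, we have not tried to optimize the exponent $1/20$. It would be interesting to know the worst possible loss for $2$-colorable matroids on $n$ elements, and in particular whether it is $n^{1-o(1)}$.

\end{document}
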